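\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,hyperref}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{ABCtheorem}{Theorem}
\renewcommand{\theABCtheorem}{\Alph{ABCtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\SL}{SL}
\newcommand{\IH}{\mathbb{H}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\call}{\mathcal{L}}
\newcommand{\calt}{\mathcal{T}}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\PML}{\mathcal{PML}}
\newcommand{\FJ}{\mathfrak{FJ}}

\title[A Euclidean algorithm for curves]{A Euclidean algorithm for curves and
the Farrell-Jones Conjecture for mapping class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

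\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bartels and Bestvina that mapping class
groups satisfy the Farrell-Jones Conjecture. As in their work, the main step is
the finite $\calf$-amenability of the action on the Thurston compactification.
We derive it from one inequality between intersection numbers, which says that
a Euclidean algorithm on curves forgets its starting point. The proof uses no
curve complex, subsurface projections, Teichm\"uller geodesics or flow spaces.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\noindent
This paper gives a new proof of the following result of Bartels and
Bestvina~\cite{BB}.

\begin{ABCtheorem}\label{thm:A}
For every oriented surface $\Sigma$ of finite type, $\Mod(\Sigma)$ satisfies the
Farrell-Jones Conjecture in $K$- and $L$-theory, with coefficients in additive
categories and with finite wreath products.
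\end{ABCtheorem}

We keep their reduction of Theorem~\ref{thm:A} to a statement about the action
on the space $\PML$ of projective measured laminations (equivalently,
foliations). What is new is the proof of that statement,
Theorem~\ref{thm:B} below. It is self-contained apart from the classical facts
listed in Section~\ref{sec:prelim}.

\subsubsection*{Finite $\calf$-amenability}
Let $\calf$ be a family of subgroups of a group $G$, that is, a collection
closed under conjugation and passage to subgroups. A subset $U$ of a $G$-space
is an \emph{$\calf$-subset} if its stabilizer lies in $\calf$ and all other
elements of $G$ move $U$ off itself. Following~\cite{Ba1}, an action of $G$ on
$\Delta$ is \emph{finitely $\calf$-amenable} if there is $N$ with the following
property. For every finite $S\subseteq G$, the diagonal $G$-space
$G\times\Delta$ has an invariant cover by open $\calf$-subsets such that each
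point lies in at most $N$ members and each set $gS\times\{x\}$ lies in some
member.

The \emph{complexity} of a surface without boundary is
$3\cdot\text{genus}-3+\#\text{punctures}$.

\begin{ABCtheorem}\label{thm:B}
Let $\Sigma$ have positive complexity. Let $\calf$ consist of the virtually
cyclic subgroups of $\Mod(\Sigma)$ and the subgroups that virtually fix an
essential simple closed curve. Then the actions of $\Mod(\Sigma)$ on $\PML$ and
on the Thurston compactification of Teichm\"uller space are finitely
$\calf$-amenable.
\end{ABCtheorem}

\subsubsection*{Earlier proofs}
In~\cite{BB} the space $\Mod(\Sigma)\times\PML$ is divided according to whether
a Teichm\"uller ray stays thick. The thin part is covered using subsurface
projections, projection complexes and a variant of a theorem of Rafi. The thick
part is covered using long thin covers of a coarse flow space, together with
theorems of Minsky, Masur and Klarreich. The only other proof we know is due to
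Durham, Minsky and Sisto~\cite{DMS} and applies to many hierarchically
hyperbolic groups. They compactify a Rips complex by means of stable
cubulations and then verify the axioms of~\cite{BB} for it. Our argument has no
division into thick and thin parts and needs none of these tools.

\subsubsection*{The group $\SL_2(\IZ)$}
On the torus, intersection numbers are absolute values of determinants. Let
$\alpha,\alpha'\in\IZ^2$ be consecutive continued fraction convergents of
$\xi\in\IR^2$. The Pl\"ucker relation gives
\[
 i(\alpha',\beta)\le \frac{i(\alpha',\xi)}{i(\alpha,\xi)}\,i(\alpha,\beta)
   +\frac{i(\beta,\xi)}{i(\alpha,\xi)}\qquad\text{for all }\beta .
\]
Run the algorithm from two starting points, always advancing the curve that has
the larger intersection with $\xi$. Then the last term is at most $1$, while the
first term contracts. So the two curves soon have universally bounded
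intersection number. Only boundedly many curves can be pairwise this close, and
two runs that meet stay together. Hence the runs from any finite set of starting
points merge into a universally bounded number of runs.

\subsubsection*{Sketch of proof of Theorem~\ref{thm:B}}
We construct an algorithm with the same kind of inequality on every surface.
Given a curve $\alpha$ and a lamination $\xi$, the pigeonhole principle provides
a wide band of leaves that repeats a short pattern of crossings with $\alpha$.
We close up a leaf of the band by an arc of $\alpha$. There are many leaves to
choose from and two disjoint positions for the arc, and averaging over these
choices gives the inequality.

The runs then merge as above. Along each run we mark the places where the
combinatorial type of the next few terms is locally maximal, and we label the
run by its first marker after a fixed time. Nearby starting points produce
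boundedly many labels, and the labels define the cover. The algorithm compares
certain measures with a threshold, so it is discontinuous at ties. Among
finitely many algebraically independent thresholds, each lamination has one for
which ties never occur, and this is enough.

\subsubsection*{Related ideas}
Curves whose intersection numbers are bounded above by a combination of those
of two given curves are central to Bowditch's proof that the curve complex is
hyperbolic~\cite{Bow}. They come from the wide annuli of Masur and
Minsky~\cite{MM}. The sharper form~\ref{E3} below is modelled on flat cylinders
of definite area~\cite{Vo}. Merging is known for maximal splitting
sequences~\cite{Ag}, and Przytycki and Sabok~\cite{PS} used the eventual
agreement of unicorn paths to prove hyperfiniteness of the action on the
boundary of the curve complex. Naryshkin and Vaccaro~\cite{NV} bounded the Borel
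asymptotic dimension of boundary actions of hyperbolic groups by sorting rays
into boundedly many tails and applying a result of~\cite{CJMST} on the shift.
Section~\ref{sec:labels} follows their scheme in a continuous setting. Markers
go back to Krieger~\cite{Kr}. These results are not used in the proofs.

\subsubsection*{Outline by sections}
Section~\ref{sec:amenable} turns labels into covers and recalls what we need
about the Farrell-Jones Conjecture. Section~\ref{sec:prelim} collects facts about
surfaces. In Section~\ref{sec:labels} we state three axioms for the algorithm
and construct the labels from them. The axioms are verified in
Section~\ref{sec:verify}, and Theorems~\ref{thm:A} and~\ref{thm:B} are deduced
in Section~\ref{sec:final}.

\section{Finitely $\calf$-amenable actions}\label{sec:amenable}

In this section $G$ is a countable group and $\calf$ is a family of subgroups
that is closed under passing to overgroups of finite index.

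\subsection{Labels and covers}

\begin{lemma}\label{lem:labels}
Let $Z$ be a $G$-space and $N\ge1$. Suppose that for every finite $S\subseteq G$
there are a $G$-set $\call$ with isotropy in $\calf$ and a locally constant
$G$-map $\lambda\colon G\times Z\to\call$ such that
$|\lambda(S\times\{z\})|\le N$ for all $z\in Z$. Then the action on $Z$ is
finitely $\calf$-amenable.
\end{lemma}

\begin{proof}
Let $S$ be finite and symmetric with $1\in S$, and take the map $\lambda$ for the
set $S^{2N}$. Put $E_j(g,z):=\lambda(gS^j\times\{z\})$. This is a locally
constant $G$-map to the finite nonempty subsets of $\call$, so its fibers are
open $\calf$-subsets. We use the fibers of $E_1,E_3,\dots,E_{2N-1}$ as our cover.
Each point lies in $N$ of them.

At any point $(g,z)$ the nonempty sets
$E_0\subseteq E_2\subseteq\dots\subseteq E_{2N}$ have at most $N$ elements. So
$E_{j-1}(g,z)=E_{j+1}(g,z)$ for some odd $j$. Since
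$S^{j-1}\subseteq sS^j\subseteq S^{j+1}$ for $s\in S$, the map $E_j$ is constant
on $gS\times\{z\}$.
\end{proof}

The next lemma rests on the standard way of extending open sets from a subspace,
which is also used in~\cite{Ba1,BB}. The subspaces need not be closed.

\begin{lemma}\label{lem:union}
Let a metrizable $G$-space $\Delta$ be a finite union of invariant subspaces. If
the action on each of them is finitely $\calf$-amenable, then so is the action
on $\Delta$.
\end{lemma}

\begin{proof}
Choose a metric $d_\Delta\le1$ on $\Delta$. Define an invariant metric on
$G\times\Delta$ by $d((g,x),(g,x'))=d_\Delta(g^{-1}x,g^{-1}x')$, with distance
$1$ between different slices. Let $Z$ be one of the subspaces and $Y=G\times Z$.
For $U$ open in $Y$ put
\[
 U^+:=\{y\in G\times\Delta\mid d(y,U)<d(y,Y\smallsetminus U)\}.
\]
This set is open, depends equivariantly on $U$, and meets $Y$ in $U$. If
$y\in U_1^+\cap\dots\cap U_r^+$, then a point of $Y$ at nearly minimal distance
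from $y$ lies in $U_1\cap\dots\cap U_r$. So $U\mapsto U^+$ preserves
$\calf$-subsets and does not increase multiplicity. Extend the covers of all the
subspaces in this way and take their union.
\end{proof}

\subsection{The Farrell-Jones Conjecture}

A group $G$ satisfies the \emph{Farrell-Jones Conjecture relative to a family
$\calf$} if the assembly maps
\begin{align*}
 H^G_*(E_\calf G;\mathbf K_{\mathcal A})&\to K_*(\textstyle\int_G\mathcal A),\\
 H^G_*(E_\calf G;\mathbf L^{-\infty}_{\mathcal A})&\to
   L^{\langle-\infty\rangle}_*(\textstyle\int_G\mathcal A)
\end{align*}
are bijective for all additive $G$-categories $\mathcal A$, with involution in the
second case. The conjecture itself is the case of the family of virtually cyclic
subgroups. Let $\FJ$ be the class of groups $G$ such that $G\wr Q$ satisfies the
conjecture for all finite groups $Q$. We use the following general results. All
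Euclidean retracts are compact.

\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} If $G$ acts finitely $\calf$-amenably on a Euclidean retract,
then $G$ satisfies the conjecture relative to $\calf$. This is proved
in~\cite{BL,BLR}; see \cite[Thm.~4.3]{Ba1} or \cite[Sec.~2]{Ba2} for this
formulation.
\item\label{G2} If $G$ satisfies the conjecture relative to $\calf$, and all
members of $\calf$ satisfy the conjecture, then so does $G$
\cite[Thm.~2.10]{BFL}.
\item\label{G3} The class $\FJ$ contains all solvable groups and is closed under
subgroups, finite products and overgroups of finite index. If $f\colon G\to H$ is
a homomorphism and $H$, $\ker f$ and the preimages of all infinite cyclic
subgroups lie in $\FJ$, then $G\in\FJ$ \cite[Thm.~2]{KLR}.
\item\label{G4} An action on a compact metrizable space $\Delta$ is finitely
$\calf$-amenable if and only if there are a $G$-set $\call$ with isotropy in
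$\calf$ and continuous maps $f_k$ from $\Delta$ to the probability measures on
$\call$, with supports of uniformly bounded size, such that
$\sup_x\|f_k(gx)-gf_k(x)\|_1\to0$ for each $g\in G$. See \cite[Sec.~4]{GWY} and
\cite[Sec.~2]{Ba2}.
\end{enumerate}

These combine as in \cite[Sec.~5]{BLRR}.

\begin{lemma}\label{lem:FJ}
If $G$ acts finitely $\calf$-amenably on a Euclidean retract $\Delta$ and
$\calf\subseteq\FJ$, then $G\in\FJ$.
\end{lemma}

\begin{proof}
Let $Q$ be finite. Let $\hat\calf$ be the family of subgroups of $G\wr Q$ that are
virtually contained in a product of members of $\calf$. Take $\call$ and $f_k$ as
in~\ref{G4}. The group $G\wr Q$ acts on the Euclidean retract $\Delta^Q$, and it
acts on $\call^Q$ with isotropy in $\hat\calf$. The product measures
$\bigotimes_{q}f_k(x_q)$ show that the action on $\Delta^Q$ is finitely
$\hat\calf$-amenable. By~\ref{G3} we have $\hat\calf\subseteq\FJ$. Now apply
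\ref{G1} and~\ref{G2}.
\end{proof}

\section{Preliminaries on curves and laminations}\label{sec:prelim}

Until the end of Section~\ref{sec:verify}, $\Sigma$ has positive complexity,
$G=\Mod(\Sigma)$, and $\calf$ is the family of Theorem~\ref{thm:B}. General
references are \cite{Bon,FM,FLP,PH}.

Fix a complete hyperbolic structure $\Sigma=\IH^2/\pi$ of finite area. A
\emph{curve} is a simple closed geodesic, or the corresponding isotopy class.
The stabilizer of a finite nonempty set of curves lies in $\calf$.

Let $\ML$ be the space of compactly supported measured geodesic laminations. We
view $\xi\in\ML$ as a $\pi$-invariant measure on the space of geodesics of
$\IH^2$, and $\ML$ carries the weak$^*$ topology. A \emph{leaf} of $\xi$ is a
geodesic in the support of this measure. Weighted curves are dense in $\ML$. The
intersection form is continuous on $\ML\times\ML$, and $i(\xi,\xi)=0$. For
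$h\in\pi$, the intersection number $i(h,\xi)$ with the closed curve of $h$ is also
continuous in $\xi$. For finite nonempty sets of curves we write
\[
 i(A,\xi):=\max_{\alpha\in A}i(\alpha,\xi),\qquad
 i(A,B):=\max_{\alpha\in A,\ \beta\in B}i(\alpha,\beta).
\]
For a set $X$ of curves, let $X^\perp$ be the set of curves that have zero
intersection with all members of $X$. We say that $X$ \emph{fills} if
$X^\perp=\emptyset$. We need the following facts.

\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} For each $k$, the sets $A$ of curves with pairwise intersection
numbers at most $k$ have bounded cardinality (see \cite[Cor.~1.6]{Pr}). Hence they
form finitely many $G$-orbits.
\item\label{S2} A finite filling set $\Gamma$ has finite stabilizer in $G$. The
function $i(\Gamma,\cdot)$ is positive on $\ML\smallsetminus\{0\}$, and only
finitely many curves have intersection with $\Gamma$ below a given bound. We fix
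such a set $\Gamma$.
\item\label{S3} For $X$ finite and nonempty, $X^\perp$ consists of the curves that
can be isotoped off the subsurface filled by $X$. So there is $K$ such that a
strictly monotone sequence of sets of this form has at most $K$ terms. If
$P=X^\perp$ is nonempty, then $P\cap P^\perp$ is finite and nonempty: its members
are pairwise disjoint and include the essential boundary curves of that
subsurface.
\item\label{S4} There is a torsion-free normal subgroup $G_0\le G$ of finite
index~\cite{Iv}.
\item\label{S5} Each half of a leaf of $\xi$ projects densely to a component of
the support of $\xi$ in $\Sigma$. A leaf that shares an endpoint with the axis of
a hyperbolic element of $\pi$ is equal to that axis.
\end{enumerate}

\section{Labels from a Euclidean algorithm}\label{sec:labels}

\subsection{Axioms}

\begin{definition}\label{def:algorithm}
Let $Z\subseteq\PML$ be an invariant subspace. A \emph{Euclidean algorithm} on $Z$
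consists of constants $\theta\in(0,1)$ and $C\ge2$ and a rule $\Phi$. To
$[\xi]\in Z$ and a finite set $A$ of curves with $i(A,\xi)>0$, the rule assigns a
finite nonempty set $\Phi(A,\xi)$ of curves. We require the following.
\begin{enumerate}[label=(E\arabic*)]
\item\label{E1} \emph{Continuity.} The rule is $G$-equivariant, and for fixed $A$
it is locally constant in $[\xi]\in Z$.
\item\label{E2} \emph{No ties.} If $[\xi]\in Z$ and $\alpha,\beta$ are curves with
$i(\beta,\xi)>0$, then $\theta$ is not a rational multiple of
$i(\alpha,\xi)/i(\beta,\xi)$.
\item\label{E3} \emph{Contraction.} Put $A'=\Phi(A,\xi)$ and
$\rho=i(A',\xi)/i(A,\xi)$. Then for all $\beta\in\ML$,
\[
 i(A',\beta)\le\min\{\tfrac12,C\rho\}\;i(A,\beta)+C\,\frac{i(\beta,\xi)}{i(A,\xi)}.
\]
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:labels}
If $Z$ carries a Euclidean algorithm, then the action of $G$ on $Z$ is finitely
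$\calf$-amenable.
\end{theorem}

The rest of this section proves Theorem~\ref{thm:labels}. We call $i(A,\xi)$ the
\emph{scale} of $A$. Taking $\beta=\xi$ in~\ref{E3} gives $\rho\le\frac12$, so each
step at least halves the scale.

Let $L\ge1$ be an integer. The \emph{$L$-run} from $A_0$ towards $\xi$ is the
sequence $A_{n+1}=\Phi(A_n,\xi)$, which we terminate at $A_{n+1}$ as soon as
\[
 i(A_{n+1},\xi)<\theta\,2^{-L}\,i(A_n,\xi).
\]
A run may be finite or infinite. By \ref{E1} and~\ref{E2}, any finite initial part
of a run, including the decisions to terminate, is locally constant in
$[\xi]\in Z$.

\subsection{Merging}

\begin{lemma}\label{lem:merge}
There is $N_1$ with the following property. For every finite $S\subseteq G$ there
is $L$ such that for each $[\xi]\in Z$ there is a set $B$ of at most $N_1$ curves
such that, for all $s\in S$, the $L$-run from $s\Gamma$ towards $\xi$ has a term
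$A_n\subseteq B$ with $n\le L$.
\end{lemma}

\begin{proof}
Normalize $\xi$ by $i(\Gamma,\xi)=1$. Since $\PML$ is compact, there is $R\ge1$,
independent of $\xi$, such that $R^{-1}\le i(s\Gamma,\xi)\le R$ and
$i(s\Gamma,s'\Gamma)\le R$ for all $s,s'\in S$. Put $\varepsilon=1/(2\log_2C)$.
Treating the cases $\rho\le C^{-2}$ and $\rho\ge C^{-2}$ separately, we get
$\min\{\frac12,C\rho\}\le\rho^\varepsilon$ for $\rho\in[0,1]$. Choose
$0<\eta<R^{-1}$ with $(R\eta)^\varepsilon R\le1$, and then $L$ with
$2^{-L}R\le\eta$.

A run from $s\Gamma$ can terminate only at a term of scale less than $\eta$. So it
has a first term of scale at most $\eta$, and the index of this term is at most
$L$. Let $B$ be the union of these terms over $s\in S$. By~\ref{S1} it suffices to
show that $i(B,B)\le 2C+1$.

Take two of the runs, possibly equal. Start with their initial terms, and
repeatedly replace the set of larger scale by its successor until both scales
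are at most $\eta$. Let $x$ be the intersection number of the two current sets.
Initially $x\le R$. Apply \ref{E3} to the set being replaced, with $\beta$ in the
other set. The last term in~\ref{E3} is then at most $C$, so one step changes $x$
to at most $\psi x+C$, where $\psi\le\min\{\frac12,\rho^\varepsilon\}$. The ratios
$\rho$ along the first run have product at most $R\eta$. So at the end
\[
 x\le(R\eta)^\varepsilon R+C(1+\tfrac12+\tfrac14+\cdots)\le1+2C.\qedhere
\]
\end{proof}

\subsection{Blocks}

Fix $S$ and the number $L$ of Lemma~\ref{lem:merge}, and put $m=(K+L+2)L$. A
\emph{block} is a tuple $b=(X_0,\dots,X_m)$ of finite nonempty sets of curves. For
$0\le p\le L$, a \emph{$p$-shift} of $b$ is an element $g\in G_0$ with
$gX_j=X_{j+p}$ for $0\le j\le m-p$. Let $H(b)\le G_0$ be generated by all shifts of
$b$. The \emph{label} of $b$ is its orbit $H(b)\cdot b$.

Labels are $G$-equivariant because $G_0$ is normal. If $g$ is a shift of $b$, then
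$H(gb)=gH(b)g^{-1}=H(b)$, so $b$ and $gb$ have the same label.

\begin{lemma}\label{lem:blocks}
The stabilizer of the label of a block lies in $\calf$.
\end{lemma}

\begin{proof}
The group $H(b)$ contains the $0$-shifts, which form the stabilizer of $b$ in
$G_0$. So $H(b)$ is the stabilizer of the label in $G_0$, and it suffices to show
$H(b)\in\calf$. If all shifts are $0$-shifts, then $H(b)$ preserves $X_0$ and we
are done.

Otherwise let $g$ be any $p$-shift with $p\ge1$, and put
$P_j=(X_0\cup\dots\cup X_j)^\perp$. Applying \ref{S3} to
$P_p\supseteq P_{2p}\supseteq\dots\supseteq P_{(K+1)p}$ gives $P_j=P_{j+p}$ for some
$p\le j\le KL$. Then $gP_j\supseteq P_{j+p}=P_j$. The sequence
$P_j\subseteq gP_j\subseteq g^2P_j\subseteq\cdots$ cannot be strictly increasing, so
$gP_j=P_j$. Every $X_i$ is the image of one of $X_0,\dots,X_{p-1}$ under a power of
$g$. Hence $P_j=P_m$. We conclude that $P_{KL}=P_m$ and that this set is preserved
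by all shifts.

If $P_m\neq\emptyset$, then $H(b)$ preserves the finite nonempty set
$P_m\cap P_m^\perp$. If $P_m=\emptyset$, then $X_0\cup\dots\cup X_{KL}$ fills. By
\ref{S2} and~\ref{S4}, an element of $G_0$ is then determined by its effect on
$X_0,\dots,X_{KL}$. In particular there is at most one $p$-shift for each $p$, and
the only $0$-shift is $1$. For a $p$-shift $g$ and a $p'$-shift $g'$, comparing the
effects on these sets gives $gg'=g'g$ and $g^{p'}=(g')^p$. So $H(b)$ is finitely
generated abelian of rank at most one.
\end{proof}

\subsection{Markers}

The \emph{type} of a block is its $G$-orbit. Fix any total order on the set of
types. Given an $L$-run $(A_n)$, write $b_n=(A_n,\dots,A_{n+m})$. An index $n\ge L$
is a \emph{marker} if $b_{n+L}$ is defined and no $b_j$ with $|j-n|\le L$ has larger
type than $b_n$.

\begin{lemma}\label{lem:markers}
\begin{enumerate}[(a)]
\item An infinite $L$-run has infinitely many markers.
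\item The blocks $b_n$ at the markers $n\in[L,2L]$ of an $L$-run have at most
$[G:G_0]$ different labels.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By~\ref{E3},
\begin{align*}
 i(A_{n+1},A_n)&\le\tfrac12\,i(A_n,A_n)+C,\\
 i(A_{n+1},A_{n+1})&\le\tfrac12\,i(A_n,A_{n+1})+C.
\end{align*}
So the numbers $i(A_n,A_n)$ are bounded. The run never terminates, so for
$n\le j<n+m$ we also get
\[
 i(A_{j+1},A_n)\le i(A_j,A_n)+C(2^L/\theta)^m .
\]
Thus intersection numbers within the blocks $b_n$ are bounded independently of
$n$. By~\ref{S1} only finitely many types occur. Every sufficiently late occurrence
of the largest type that occurs infinitely often is a marker.

(b) These markers are within $L$ of each other, so their blocks have the same
type. They therefore lie in at most $[G:G_0]$ orbits of $G_0$. If $b_{n'}=gb_n$
with $g\in G_0$ and $0\le n'-n\le L$, then $g$ is a shift of $b_n$, and the two
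labels agree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:labels}]
Let $S$, $L$ and $m$ be as above. For $(g,[\xi])\in G\times Z$ consider the $L$-run
from $g\Gamma$ towards $\xi$. If it has a marker $n\ge2L$, let $\lambda(g,[\xi])$ be
the label of $b_n$ for the first such $n$. Otherwise the run is finite by
Lemma~\ref{lem:markers}(a), and we let $\lambda(g,[\xi])$ be its last term. The map
$\lambda$ is equivariant. Each value is determined by a finite part of the run, so
$\lambda$ is locally constant. Its values have stabilizers in $\calf$ by
Lemma~\ref{lem:blocks}.

Fix $[\xi]$ and let $B$ be as in Lemma~\ref{lem:merge}. For $s\in S$, the run from
$s\Gamma$ reaches a subset $X\subseteq B$ at an index $n_s\le L$. If it terminates
there, then $\lambda(s,[\xi])=X$. If not, it continues as the run from $X$. Then
$\lambda(s,[\xi])$ is the label at the first marker $n\ge2L-n_s$ of the run from
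$X$, or the last term of that run if there is no such marker. This marker either
lies in $[L,2L]$ or is the first one after $2L$. By Lemma~\ref{lem:markers}(b), each
$X$ thus accounts for at most $[G:G_0]+3$ values. Hence
\[
 |\lambda(S\times\{[\xi]\})|\le2^{N_1}\big([G:G_0]+3\big).
\]
This bound does not depend on $S$, and Lemma~\ref{lem:labels} applies.
\end{proof}

\section{Verification of the axioms}\label{sec:verify}

\begin{theorem}\label{thm:algorithm}
The space $\PML$ is a finite union of invariant subspaces, each of which carries
a Euclidean algorithm.
\end{theorem}

The constants $M$, $d$, $n_0$ and $\theta_0$ in this section depend only on
$\Sigma$.

\subsection{Chains}

Let $\alpha$ be a curve. Its lifts to $\IH^2$ are the edges of a tree $T_\alpha$, and
$h\in\pi$ has translation length $i(h,\alpha)$ in this tree. An element of $\pi$ that
preserves a lift preserves both of its sides. An element that preserves two
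distinct lifts is trivial. As $\pi$ is torsion-free, no element interchanges two
lifts.

A \emph{chain of length $n\ge1$} is a sequence $c=(a_0,\dots,a_n)$ of lifts that forms
a reduced edge path in $T_\alpha$. A geodesic that crosses $a_0$ and $a_n$ crosses
$a_0,\dots,a_n$ consecutively, and we say that it \emph{crosses $c$}. Let $\xi(c)$ be
the measure of the set of leaves of $\xi$ that cross $c$. We say that $k\in\pi$
\emph{shifts $c$ by $r$} if $ka_j=a_{j+r}$ for $0\le j\le n-r$.

We will often use that a leaf lying between two leaves that cross $c$ also
crosses $c$. This holds because leaves do not cross each other.

\begin{lemma}\label{lem:chains}
There are integers $M\ge2$ and $d$ such that for all $\xi\in\ML$ the following hold.
\begin{enumerate}[(a)]
\item The chains of length $n$ with $\xi(c)>0$ form at most $M^n$ orbits under $\pi$.
The sum of $\xi(c)$ over these orbits is $2\,i(\alpha,\xi)$.
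\item For fixed $c$, the number $\xi(c)$ depends continuously on $\xi$.
\item The numbers $\xi(c)$, for all curves $\alpha$ and all chains $c$, span a
$\IQ$-vector space $V_\xi\subseteq\IR$ of dimension at most $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Orbits of chains of length $1$ that are crossed by leaves correspond to
oriented homotopy classes of disjoint essential arcs in $\Sigma$ cut along $\alpha$.
Their number is at most a constant $M_1$ depending only on $\Sigma$.

Let $(a,a')$ be such a chain and let $t$ generate the stabilizer of $a$. No geodesic
crosses $a$ and both of $a'$ and $t^{\pm1}a'$. So the leaves crossing $(a,a')$ meet $a$
within an interval no longer than the period of $t$. Given two such intervals in
$a$, at most three $\langle t\rangle$-translates of one meet the other. Hence a chain
has at most $3M_1$ extensions by one further lift that are crossed by leaves. Take
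$M=3M_1$.

By~\ref{S5}, an oriented leaf together with a lift that it crosses determines a
chain of length $n$ starting at that lift. Modulo $\pi$, such pairs have total
measure $2\,i(\alpha,\xi)$. Chains have trivial stabilizers, so the formula follows.

(b) The geodesics that cross $c$ form a relatively compact box in the space of
geodesics. By~\ref{S5} its boundary contains no leaf of any measured lamination.

(c) The lamination $\xi$ is carried by a train track with at most $d$ branches.
Thicken the track to a union of rectangles foliated by ties, and let $W$ be the
$\IZ$-span of the branch weights. A \emph{gap} is a component of the complement of
the lamination in a tie. Its \emph{height} is the measure of the part of the tie on
one side of it. Sliding a gap through a switch changes its height, up to sign, by
an element of $W$. Two distinct leaves diverge in at least one direction, so every
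gap can be slid until it contains a boundary point of the thickened track. There
its height lies in $W$. Hence all heights lie in $W$, and so does the measure of
every transverse arc with endpoints off the lamination.

The leaves crossing $c$ form a bounded interval among the leaves crossing $a_0$. By
\ref{S5} this interval is both open and closed. So it is cut out by an arc of $a_0$
with endpoints off the lamination, and $\xi(c)\in W$.
\end{proof}

\subsection{Returns}

\begin{definition}
A \emph{return} for $\alpha$ is a pair $(c,h)$, where $c=(a_0,\dots,a_n)$ is a chain
and $h\in\pi$ is not a proper power and shifts $c$ by some $p$ with $1\le p\le n-2$.
Its \emph{gate} is the chain $u=(a_0,\dots,a_{n-p})$. For $1\le q\le n-p$, the return
is \emph{$q$-separated} if every element of $\pi$ that shifts $u$ by some $r$ with
$0<r<q$ is a power of $h$.
\end{definition}

For a return, $c$ lies on the axis of $h$ in $T_\alpha$, and $i(h,\alpha)=p$. In
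particular $h$ is a hyperbolic isometry of $\IH^2$, with centralizer
$\langle h\rangle$ in $\pi$. The element $h$ is determined by $c$ and $p$.

\begin{lemma}\label{lem:exist}
Put $n_0=M^3+3$ and $\theta_0=M^{-n_0}$. If $i(\alpha,\xi)>0$, then there is a
$2$-separated return $(c,h)$ with $c$ of length at most $n_0$ and
$\xi(c)\ge\theta_0\,i(\alpha,\xi)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:chains}(a), some chain of length $n_0$ has measure at least
$\theta_0\,i(\alpha,\xi)$. The same bound holds for its subchains. It has $M^3+1$
subchains of length $3$, so two of them are of the form $v$ and $hv$, with $v$ coming
first.

Suppose that some $k\in\pi$ shifts $v$ by $1$. Then $(v,k)$ is a return. An element
that shifts its gate by $1$ agrees with $k$ on two lifts and so equals $k$. Thus this
return is $2$-separated.

Otherwise let $c$ be the subchain from the start of $v$ to the end of $hv$. Replace
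$h$ by its primitive root, which has the same axis in $T_\alpha$. Then $(c,h)$ is a
return whose gate contains $v$, so no element shifts the gate by $1$.
\end{proof}

The next lemma is the source of the contraction.

\begin{lemma}\label{lem:average}
Let $(c,h)$ be a $q$-separated return with $\xi(c)>0$ and $p=i(h,\alpha)$. Then for
all $\beta\in\ML$,
\[
 i(h,\beta)\le\frac1q\,i(\alpha,\beta)+\frac{p}{\xi(c)}\,i(\beta,\xi).
\]
\end{lemma}

\begin{proof}
By continuity we may assume that $\beta$ is a curve other than $\alpha$ and the closed
leaves of $\xi$. Let $I$ be the set of leaves crossing $c$, oriented from $a_0$ to
$a_n$, and let $\ell\in I$. Both $h^{-1}\ell$ and $\ell$ cross the gate $u$, in the
same direction, and $h$ preserves the orientation of $\IH^2$. So either $h\ell=\ell$,
or $h$ maps one of the half-planes bounded by $\ell$ into itself. In the second case
the strips between consecutive leaves $h^i\ell$ have disjoint interiors.

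For $0\le j<q$ let $s_j$ be the segment of $a_j$ from $h^{-1}\ell$ to $\ell$. Follow
$s_j$, and then follow $\ell$ from $a_j$ to $a_{j+p}$. The endpoints of this path
differ by $h$, so it projects to a loop $\omega_j(\ell)$ representing $h$.

We claim that $s_0,\dots,s_{q-1}$ project to embedded arcs of $\alpha$ with disjoint
interiors. We may assume $h\ell\ne\ell$. Suppose that $ks_j$ meets $s_{j'}$, where
$k\in\pi$ and $j\le j'$. Then $ka_j=a_{j'}$, and one of the four leaves at the ends of
the two segments meets both segments. This leaf crosses both $u$ and $ku$. So $u$ and
$ku$ lie on a common line in $T_\alpha$. If they ran in opposite directions, then $k$
would interchange $a_j$ and $a_{j'}$ or, when $j=j'$, the two sides of $a_j$. This is
impossible, so $k$ shifts $u$ by $j'-j$. If $j=j'$, then $k=1$. If $j<j'$, then $k$ is
a nontrivial power of $h$ by $q$-separation. It therefore moves the interior of the
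strip containing $s_j$ and $s_{j'}$ off itself. This proves the claim.

Now count intersections with $\beta$, taking all segments half-open. By the claim,
the projections of $s_0,\dots,s_{q-1}$ together meet $\beta$ at most $i(\alpha,\beta)$
times. Next fix $i$, and consider the arcs from $a_i$ to $a_{i+1}$ of all leaves in
$I$. Their union projects injectively to $\Sigma$, because no nontrivial element of
$\pi$ preserves $\{a_i,a_{i+1}\}$. So the number of intersections of such an arc with
$\beta$ has integral at most $i(\beta,\xi)$ over $I$. Each loop $\omega_j(\ell)$
consists of one segment $s_j$ and $p$ of these arcs, and it meets $\beta$ at least
$i(h,\beta)$ times. Averaging over $j$ and over $\ell\in I$ gives the inequality.
\end{proof}

When $i(h,\xi)$ is small the leaves wind around $h$ many times, and the estimate
improves.

\begin{lemma}\label{lem:deep}
Let $(c,h)$ be a $2$-separated return with $w=\xi(c)>0$ and $p=i(h,\alpha)$. Then for
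all $\beta\in\ML$,
\[
 i(h,\beta)\le\min\Big\{\frac12,\frac{4\,i(h,\xi)}{w}\Big\}\,i(\alpha,\beta)
   +\frac{2p}{w}\,i(\beta,\xi).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:average} with $q=2$, we may assume $4\,i(h,\xi)/w<\frac12$. Let
$t\ge1$ be an integer with $t\cdot i(h,\xi)\le w/2$. Extend $c$ along the axis of $h$
in $T_\alpha$ to the chain $c_t=(a_0,\dots,a_{n+tp})$.

The return $(c_t,h)$ is $t$-separated. Indeed, if $k$ shifts its gate by $r$ with
$0<r<t$, then $kh$ and $hk$ agree on $a_0$ and $a_1$, since $1+p+r\le n-p+tp$. So $k$
commutes with $h$ and is a power of $h$.

We show that $\xi(c_t)\ge w/2$. Let $I$ be the set of leaves crossing $c$. A leaf
$\ell\in I\smallsetminus hI$ is not fixed by $h$, so $h$ maps a half-plane bounded by
$\ell$ into itself. By~\ref{S5}, $\ell$ crosses the axis of $h$ in $\IH^2$. If $\ell$
and $h^r\ell$ lie in $I$ with $r\ge1$, then so does $h^{r-1}\ell$, and hence
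$h^r\ell\in hI$. Thus $I\smallsetminus hI$ meets each $\langle h\rangle$-orbit of leaves
at most once, and its measure is at most $i(h,\xi)$. It follows that
$I\cap hI\cap\dots\cap h^tI$ has measure at least $w-t\cdot i(h,\xi)\ge w/2$. All
leaves in this set cross $c_t$.

Lemma~\ref{lem:average} now gives
$i(h,\beta)\le i(\alpha,\beta)/t+2p\,i(\beta,\xi)/w$. If $i(h,\xi)>0$, take $t$ maximal,
so that $t\ge w/(4\,i(h,\xi))$. If $i(h,\xi)=0$, let $t\to\infty$.
\end{proof}

\subsection{Passing to simple curves}

The loop $h$ need not be simple. Let $D(h)$ be the set of curves $\gamma$ with
$i(\gamma,\beta)\le i(h,\beta)$ for all $\beta\in\ML$. It is finite by~\ref{S2}, and it
depends only on the conjugacy class of $h$.

\begin{lemma}\label{lem:simple}
Let $(c,h)$ be a return with $c$ of length at most $n_0$ and $\xi(c)>0$. Then $D(h)$ is
nonempty and $i(D(h),\xi)\ge2^{-n_0}\,i(h,\xi)$.
\end{lemma}

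\begin{proof}
Every return is $1$-separated. The loop $\omega_0(\ell)$ from the proof of
Lemma~\ref{lem:average} consists of an embedded arc of $\alpha$ and a leaf segment that
meets $\alpha$ at most $p+1\le n_0$ times. The leaf segment can be perturbed to be
embedded. So $h$ has a representative with at most $n_0$ double points. Closed
geodesics minimize self-intersection, so a small perturbation of the closed geodesic
of $h$ near its multiple points also has at most $n_0$ double points.

For $x,y\in\pi$ and $\nu\in\ML$ we have
\[
 i(xy,\nu)\le\max\{\,i(x,\nu)+i(y,\nu),\ i(xy^{-1},\nu)\,\}.
\]
When $\nu$ is a curve, this is a standard property of translation lengths in the tree
$T_\nu$~\cite{CM}: the first bound holds if the axes or fixed sets of $x$ and $y$ meet,
and otherwise $xy$ and $xy^{-1}$ have the same translation length. The general case
follows by continuity.

A double point splits a loop as $xy$. The two ways of smoothing it produce the loops
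$x$, $y$ and $xy^{-1}$. Each of them has fewer double points and runs at most once over
each arc of the original loop. By the inequality, one of them keeps at least half of
the intersection with $\nu$. Starting from the perturbed geodesic, we reach in at most
$n_0$ steps a simple loop $\gamma$ with $i(\gamma,\nu)\ge2^{-n_0}\,i(h,\nu)$. If
$i(h,\nu)>0$, then $\gamma$ is essential. The geodesic of $h$ is in minimal position
with every curve, and the perturbation can be shrunk at will, so $\gamma\in D(h)$.
Taking $\nu=\alpha$ shows that $D(h)\neq\emptyset$. Taking $\nu=\xi$ gives the estimate.
\end{proof}

\subsection{The algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:algorithm}]
Choose $d+1$ algebraically independent numbers in the interval $(\theta_0/2,\theta_0)$.
For each such number $\theta$, let
\[
 Z_\theta:=\{[\xi]\in\PML\mid\theta\text{ is not a quotient of two elements of }V_\xi\}.
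\]
By Lemma~\ref{lem:chains}(c), the field generated by $V_\xi$ has transcendence degree at
most $d$. So the sets $Z_\theta$ cover $\PML$. They are invariant, because a mapping
class lifts to a homeomorphism of $\partial\IH^2$ that normalizes $\pi$, and this carries
lifts, chains, returns and leaves to objects of the same kind. By
Lemma~\ref{lem:chains}(a), all numbers $i(\alpha,\xi)$ lie in $V_\xi$. This
gives~\ref{E2}.

For $[\xi]\in Z_\theta$ and $i(A,\xi)>0$ define
\[
 \Phi(A,\xi):=\bigcup D(h).
\]
The union runs over all $\alpha\in A$ and all $2$-separated returns $(c,h)$ for $\alpha$
such that $c$ has length at most $n_0$ and $\xi(c)>\theta\,i(A,\xi)$. This set is finite
by Lemma~\ref{lem:chains}(a). It is nonempty by Lemmas \ref{lem:exist}
and~\ref{lem:simple}, applied to a curve $\alpha\in A$ with $i(\alpha,\xi)=i(A,\xi)$. The
rule is equivariant and is unchanged when $\xi$ is rescaled.

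To finish the proof of~\ref{E1}, fix $\alpha\in A$ and $n\le n_0$. Finitely many orbits of
chains of length $n$ make up the whole sum $2\,i(\alpha,\xi)$ in
Lemma~\ref{lem:chains}(a). By Lemma~\ref{lem:chains}(b), for $\xi'$ near $\xi$ the same
orbits make up all but less than $\theta\,i(A,\xi')$ of the sum for $\xi'$. So no other
orbit passes the threshold. For these finitely many orbits we have
$\xi(c)\ne\theta\,i(A,\xi)$, because $[\xi]\in Z_\theta$. Hence the set of chains that pass
the threshold is locally constant, and so is $\Phi(A,\cdot)$.

For~\ref{E3}, put $\delta=i(A,\xi)$ and $\rho=i(\Phi(A,\xi),\xi)/\delta$. Each return
$(c,h)$ in the definition of $\Phi(A,\xi)$ has $\xi(c)>\theta_0\delta/2$ and
$i(h,\alpha)\le n_0$. By Lemma~\ref{lem:simple} it also has $i(h,\xi)\le2^{n_0}\rho\,\delta$.
So for $\gamma\in D(h)$, Lemma~\ref{lem:deep} gives
\[
 i(\gamma,\beta)\le i(h,\beta)
 \le\min\Big\{\frac12,\frac{2^{n_0+3}}{\theta_0}\,\rho\Big\}\,i(A,\beta)
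   +\frac{4n_0}{\theta_0}\cdot\frac{i(\beta,\xi)}{\delta}.
\]
Thus \ref{E3} holds with $C=2^{n_0+3}/\theta_0$.
\end{proof}

\section{The Farrell-Jones Conjecture for mapping class groups}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The statement for $\PML$ follows from Theorem~\ref{thm:algorithm},
Theorem~\ref{thm:labels} and Lemma~\ref{lem:union}. The Thurston compactification is the
union of $\PML$ and Teichm\"uller space $\calt$. By Lemma~\ref{lem:union}, it remains to
treat the action on $\calt$.

For a finite nonempty set $A$ of curves, let $U_A\subseteq\calt$ be the open set on which
every curve in $A$ is shorter than every curve not in $A$. Distinct sets $A$ of the same
cardinality give disjoint sets $U_A$, so each $U_A$ is an $\calf$-subset. By Bers' bound
and the collar lemma, the shortest curves on a hyperbolic surface in $\calt$ have
uniformly bounded pairwise intersections. By~\ref{S1} their number is at most some $N_2$.
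So the sets $G\times U_A$ with $|A|\le N_2$ cover $G\times\calt$ with multiplicity at most
$N_2$. This cover works for every $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We must show that $\Mod(\Sigma)\in\FJ$. By~\ref{G3}, a group lies in $\FJ$ whenever it maps
with abelian kernel to a group in $\FJ$. Capping boundary components with punctured disks
gives such a map \cite[Prop.~3.19]{FM}, so we may assume that $\Sigma$ has no boundary.
By~\ref{G3} we may also assume that it is connected. The closed torus has the same mapping
class group as the once-punctured torus, and spheres with at most three punctures have
finite mapping class groups. The remaining surfaces have positive complexity, and we argue
by induction on it.

Let $\alpha$ be a curve. The subgroup of $\Mod(\Sigma)$ that preserves $\alpha$ and both of
its sides maps to the product of the mapping class groups of the components of
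$\Sigma\smallsetminus\alpha$. The kernel is generated by the Dehn twist about $\alpha$
\cite[Prop.~3.20]{FM}. These components have smaller complexity, and each is either a
thrice-punctured sphere or has positive complexity. By induction and~\ref{G3}, every group
that virtually fixes $\alpha$ lies in $\FJ$. Virtually cyclic groups also lie in $\FJ$.
Hence $\calf\subseteq\FJ$.

The Thurston compactification is a closed ball~\cite{FLP}, so it is a Euclidean retract.
Theorem~\ref{thm:B} and Lemma~\ref{lem:FJ} give $\Mod(\Sigma)\in\FJ$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ag}
I.~Agol.
Ideal triangulations of pseudo-Anosov mapping tori.
In \emph{Topology and geometry in dimension three}, Contemp. Math. 560, pages 1--17.
Amer. Math. Soc., 2011.

\bibitem{Ba1}
A.~Bartels.
Coarse flow spaces for relatively hyperbolic groups.
\emph{Compos. Math.}, 153(4):745--779, 2017.

\bibitem{Ba2}
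A.~Bartels.
$K$-theory and actions on Euclidean retracts.
In \emph{Proceedings of the ICM 2018}. arXiv:1801.00020.

\bibitem{BB}
A.~Bartels and M.~Bestvina.
The Farrell-Jones Conjecture for mapping class groups.
\emph{Invent. Math.}, 215:651--712, 2019.

\bibitem{BFL}
A.~Bartels, F.~T. Farrell, and W.~L\"uck.
The Farrell-Jones conjecture for cocompact lattices in virtually connected Lie groups.
\emph{J. Amer. Math. Soc.}, 27(2):339--388, 2014.

\bibitem{BL}
A.~Bartels and W.~L\"uck.
The Borel conjecture for hyperbolic and CAT(0)-groups.
\emph{Ann. of Math. (2)}, 175:631--689, 2012.

\bibitem{BLR}
A.~Bartels, W.~L\"uck, and H.~Reich.
The $K$-theoretic Farrell-Jones conjecture for hyperbolic groups.
\emph{Invent. Math.}, 172(1):29--70, 2008.

\bibitem{BLRR}
A.~Bartels, W.~L\"uck, H.~Reich, and H.~R\"uping.
K- and L-theory of group rings over $GL_n(\mathbf Z)$.
\emph{Publ. Math. Inst. Hautes \'Etudes Sci.}, 119:97--125, 2014.

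\bibitem{Bon}
F.~Bonahon.
Geodesic laminations on surfaces.
In \emph{Laminations and foliations in dynamics, geometry and topology},
Contemp. Math. 269, pages 1--37. Amer. Math. Soc., 2001.

\bibitem{Bow}
B.~H. Bowditch.
Intersection numbers and the hyperbolicity of the curve complex.
\emph{J. Reine Angew. Math.}, 598:105--129, 2006.

\bibitem{CJMST}
C.~Conley, S.~Jackson, A.~Marks, B.~Seward, and R.~Tucker-Drob.
Borel asymptotic dimension and hyperfinite equivalence relations.
\emph{Duke Math. J.}, 172, 2023.

\bibitem{CM}
M.~Culler and J.~W. Morgan.
Group actions on $\mathbf R$-trees.
\emph{Proc. London Math. Soc. (3)}, 55:571--604, 1987.

\bibitem{DMS}
M.~G. Durham, Y.~Minsky, and A.~Sisto.
Asymptotically CAT(0) spaces, $\mathcal Z$-structures, and the Farrell-Jones Conjecture.
arXiv:2504.17048.

\bibitem{FM}
B.~Farb and D.~Margalit.
\emph{A primer on mapping class groups}.
Princeton University Press, 2012.

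\bibitem{FLP}
A.~Fathi, F.~Laudenbach, and V.~Po\'enaru.
\emph{Travaux de Thurston sur les surfaces}.
Ast\'erisque 66--67. Soc. Math. France, 1979.

\bibitem{GWY}
E.~Guentner, R.~Willett, and G.~Yu.
Dynamic asymptotic dimension: relation to dynamics, topology, coarse geometry, and
$C^*$-algebras.
\emph{Math. Ann.}, 367:785--829, 2017.

\bibitem{Iv}
N.~V. Ivanov.
\emph{Subgroups of Teichm\"uller modular groups}.
Transl. Math. Monogr. 115. Amer. Math. Soc., 1992.

\bibitem{KLR}
H.~Kammeyer, W.~L\"uck, and H.~R\"uping.
The Farrell-Jones conjecture for arbitrary lattices in virtually connected Lie groups.
\emph{Geom. Topol.}, 20(3):1275--1287, 2016.

\bibitem{Kr}
W.~Krieger.
On the subsystems of topological Markov chains.
\emph{Ergodic Theory Dynam. Systems}, 2:195--202, 1982.

\bibitem{MM}
H.~A. Masur and Y.~N. Minsky.
Geometry of the complex of curves. I. Hyperbolicity.
\emph{Invent. Math.}, 138(1):103--149, 1999.

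\bibitem{NV}
P.~Naryshkin and A.~Vaccaro.
Hyperfiniteness and Borel asymptotic dimension of boundary actions of hyperbolic groups.
arXiv:2306.02056.

\bibitem{PH}
R.~C. Penner and J.~L. Harer.
\emph{Combinatorics of train tracks}.
Ann. of Math. Stud. 125. Princeton University Press, 1992.

\bibitem{Pr}
P.~Przytycki.
Arcs intersecting at most once.
\emph{Geom. Funct. Anal.}, 25:658--670, 2015.

\bibitem{PS}
P.~Przytycki and M.~Sabok.
Unicorn paths and hyperfiniteness for the mapping class group.
\emph{Forum Math. Sigma}, 9, 2021. arXiv:2006.08872.

\bibitem{Vo}
Y.~Vorobets.
Periodic geodesics on generic translation surfaces.
In \emph{Algebraic and topological dynamics}, Contemp. Math. 385, pages 205--258.
Amer. Math. Soc., 2005.

\end{thebibliography}

\end{document}
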